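\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\title{Predicate Transformers and Sequential Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{a Completeness Theorem}
\institute{}

\newcommand\tensor{\otimes}
\newcommand\Par{\mathbin{\bindnasrepma}}
\newcommand\seq{\mathbin{\triangleleft}}
\newcommand\lin{\multimap}
\newcommand\Id{\mathbf{Id}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\BV{\mathsf{BV}}
\newcommand\N{\mathcal{N}}
\newcommand\MM{\mathbb{M}}
\newcommand\At{\mathbb{A}}
\newcommand\HH{\mathbb{H}}
\newcommand\dn{{\downarrow}}
\newcommand\bx[1]{{#1}^{\mathsf b}}
\newcommand\fr[1]{{#1}^{\mathsf f}}
\newcommand\lb[1]{\mathord{[}_{#1}}
\newcommand\mb[1]{\mathord{|}_{#1}}
\newcommand\rb[1]{\mathord{]}_{#1}}
\newcommand\sitem[1]{\item[\textit{(#1)}]}
\newcommand\sit[1]{\textit{(#1)}}
\newcommand\stage[1]{\smallbreak\noindent\textit{#1}}

\begin{document}
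\maketitle

\begin{abstract}
Hyvernat's model of linear logic interprets formulas by monotonic predicate
transformers and proofs by safety properties. We add sequential composition,
which becomes a self-dual non-commutative connective, and determine the
resulting multiplicative logic: the uniform safety properties that can be
established in $\ZF$ are exactly the unions of proofs of a cut-free calculus
of partially ordered sequents. A single permutation model refutes all the
others.

This logic is closed under cut, is NP-complete, has a correctness criterion,
contains $\BV$, and is strictly weaker than pomset logic. We leave open whether
the axiom of choice yields further laws.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

In the model of \emph{interfaces} \cite{Hyv}, a linear proof of $A\lin B$ is a
data refinement between two specifications. Hyvernat asks what this could bring
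to the refinement calculus, and proposes to study the refinements that are
uniform in the atoms. One would like a proof system producing all of them.
Such a system should cover the most common way of combining specifications,
sequential composition, which is not a connective of linear logic.

Sequential composition turns out to be a self-dual connective $\seq$ lying
between $\tensor$ and $\Par$. Two logics have been designed for such a
connective: Retor\'e's pomset logic \cite{Ret97,Ret21} and Guglielmi's $\BV$
\cite{Gug}. Nguy\~{\^e}n and Stra{\ss}burger \cite{NS} proved that they differ,
and that pomset logic is $\Sigma^p_2$-complete. For multiplicative linear logic
with mix, full completeness theorems go back to \cite{AJ,Loa}. With $\seq$, the
concrete models known to be complete, coherence spaces \cite{Ret21} and causal
categories \cite{SK}, both give pomset logic, whose only known sequent calculus
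carries large decorations \cite{Sla}. Retor\'e's simpler calculus is equivalent
to $\BV$, but does not admit cut elimination \cite{NS}.

We show that predicate transformers are fully complete for a calculus of six
rules, without cut or decorations (Theorem~\ref{thm:main}). The absence of
cycles, on which the usual completeness arguments rest, is no longer a
sufficient criterion here. We replace it by the existence of a \emph{schedule},
prove a sequentialization theorem for schedules, and build a homogeneous
structure from which a schedule can be read off whenever a law holds.

The theorem concerns the laws provable in $\ZF$, or equivalently those that hold
when all predicates are finitely supported over that structure. For the laws
true in the presence of choice we only obtain bounds: they include ours, and
they form a proper part of pomset logic.

Ordered sequents are Retor\'e's; orders that are not series-parallel also appear
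in \cite{AHMS}. The homogeneous structure is a Fra\"{\i}ss\'e limit along a
restricted class of embeddings, in the manner of \cite{Hru}. Blass \cite{Bla}
already used a set-theoretic construction, namely undetermined games, to get a
completeness theorem for linear connectives.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interfaces and Quantifiers}

We first recall the multiplicative part of \cite{Hyv}.

\begin{definition}
An \emph{interface} $X$ is a set $|X|$ of states with a monotonic map $P_X$ from
subsets of $|X|$ to subsets of $|X|$. A \emph{seed} is a set $x\subseteq
P_X(x)$. The dual and the tensor are given by
\[
P_{X^\bot}(x)=\overline{P_X(\overline x)},\qquad
P_{X\tensor Y}(r)=\bigcup_{x\times y\subseteq r}P_X(x)\times P_Y(y).
\]
We put $X\Par Y=(X^\bot\tensor Y^\bot)^\bot$ and $X\lin Y=X^\bot\Par Y$.
\end{definition}
Seeds are closed under unions. The seeds of $X\lin Y$, called linear arrows, are
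the forward simulations from $X$ to $Y$, and they compose as relations. None of
this uses choice.

\begin{definition}
The interface $X\seq Y$ has states $|X|\times|Y|$ and predicate transformer
$(P_X\tensor\Id)\cdot(\Id\tensor P_Y)$.
\end{definition}
This is the sequential composition of the refinement calculus \cite{RC}: run $X$
on the first coordinate, then $Y$ on the second. In the tensor \cite{BB}, each
component has to be controlled without looking at the other. In $X\seq Y$, the
way we control $Y$ may depend on the outcome of $X$.

It is convenient to look at one state at a time. We write $W_d$ for the section
$\{e\mid(d,e)\in W\}$.

\begin{definition}
A \emph{quantifier} on a set $D$ is an upward closed family of subsets of $D$.
For quantifiers $Q$ and $R$, put
\begin{align*}
Q^\bot&=\{U\mid U\text{ meets every member of }Q\},\\
Q\tensor R&=\{W\mid U\times V\subseteq W\text{ for some }U\in Q,\ V\in R\},\\
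Q\seq R&=\{W\mid\{d\mid W_d\in R\}\in Q\},
\end{align*}
and $Q\Par R=(Q^\bot\tensor R^\bot)^\bot$.
\end{definition}
Quantifiers are the non-uniform totality spaces of \cite{EJ}. In the theory of
generalized quantifiers, $\tensor$ is Barwise's branching \cite{Bar} and $\seq$
is iteration; see \cite{Eng}.

Since $U\in Q^\bot$ iff $\overline U\notin Q$, we have $Q^{\bot\bot}=Q$ and
$(Q\seq R)^\bot=Q^\bot\seq R^\bot$. We also have $Q\tensor R\subseteq Q\seq R$.
An interface amounts to a quantifier $\{x\mid a\in P_X(x)\}$ at each state $a$.
Unfolding the definitions shows that the operations on interfaces are computed
state by state with the operations above. A set is a seed iff it belongs to the
quantifier at each of its elements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform Seeds and Ordered Sequents}

Formulas are built from literals $X$, $X^\bot$ with $\tensor$, $\Par$ and
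$\seq$. Negation is defined by the De Morgan laws. A \emph{leaf} is an
occurrence of a literal. A \emph{valuation} gives an interface to each variable,
hence to each formula; a state of $F$ is then a family $(s_\alpha)$ indexed by
the leaves of $F$.

\begin{definition}
A \emph{pattern} on $F$ is an equivalence relation on its leaves that only
relates leaves with the same variable. The pattern of a state $s$ relates two
such leaves $\alpha,\beta$ when $s_\alpha=s_\beta$. For a set $r$ of patterns,
$r^*$ is the set of states whose pattern is in $r$. We call $r$ a \emph{uniform
seed} if $r^*$ is a seed under every valuation.
\end{definition}
A \emph{linking} is a pattern whose classes, the \emph{links}, consist of one
positive and one negative leaf. Let $\widehat\lambda$ be the set of patterns
containing the linking $\lambda$. Then $\widehat\lambda^*$ is the usual
relational interpretation of $\lambda$: linked leaves take equal values.

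\smallbreak
A \emph{sequent} is a finite non-empty set of formula occurrences with an
arbitrary partial order. We write $\Gamma,\Delta$ for the disjoint union, and
$\Gamma;\Delta$ for the union in which all of $\Gamma$ is below all of $\Delta$.
If $\Delta[B]$ has a distinguished element $B$, then $\Delta[\Gamma]$ is
obtained by replacing $B$ with the ordered set $\Gamma$. Each element of
$\Gamma$ compares to the remaining ones as $B$ did. The rules are:
\[
\sit1\ \frac{}{\vdash X,X^\bot}\qquad
\sit2\ \frac{\vdash\Gamma\qquad\vdash\Delta}{\vdash\Gamma;\Delta}\qquad
\sit3\ \frac{\vdash\Gamma}{\vdash\Gamma'}
\]
\[
\sit4\ \frac{\vdash\Gamma[A,B]}{\vdash\Gamma[A\Par B]}\qquad
\sit5\ \frac{\vdash\Gamma[A;B]}{\vdash\Gamma[A\seq B]}\qquad
\sit6\ \frac{\vdash\Gamma[A]\qquad\vdash\Delta[B]}{\vdash\Delta\big[\Gamma[T]\big]}
\]
In \sit3, $\Gamma'$ has the same formulas as $\Gamma$ and a smaller order. In
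\sit6, $T$ is $A\tensor B$ or $B\tensor A$. The first five rules are those of
Retor\'e \cite{Ret21}, read over arbitrary orders. The last one puts the whole
first premise in the place that $B$ occupies in the second.

Tracing the axioms of a proof gives a linking of its conclusion. Such a linking
is called \emph{provable}. We assume throughout that $\ZF$ is consistent.

\begin{theorem}\label{thm:main}
For a formula $F$ and a set $r$ of patterns on $F$, the following are
equivalent:
\begin{itemize}
\sitem{i} $r$ is a union of sets $\widehat\lambda$ with $\lambda$ provable;
\sitem{ii} $\ZF$ proves that $r$ is a uniform seed;
\sitem{iii} $r$ is a uniform seed in the permutation model $\N$ of
  Section~\ref{sec:generic}.
\end{itemize}
In particular, $\ZF$ proves that $\widehat\lambda$ is a uniform seed iff
$\lambda$ is provable.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
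\section{Proofs Are Seeds}

This section uses no choice, and remains valid in set theory with atoms. Fix a
sequent $\Gamma$ with a linking, and a set with a quantifier for each link. Give
that quantifier to the positive leaf and its dual to the negative leaf. Every
subformula $F$ then has a set $|F|$ and a quantifier $Q_F$ on it.

We let an opponent play the duals of the formulas of $\Gamma$, using the order
to pass information. It may also make private moves, which will spare us any
appeal to choice.

\begin{definition}
A \emph{test} for $\Gamma$ consists of:
\begin{itemize}
\item a finite poset $\Pi$, made of the formulas of $\Gamma$ and of extra
  elements called \emph{spectators}, such that $F<G$ in $\Pi$ implies $F<G$ in
  $\Gamma$;
\item a set $D_\nu$ for each $\nu\in\Pi$, with $D_F=|F|$ for formulas;
\item an \emph{offer} $U_\nu(x)\subseteq D_\nu$ for each $\nu$ and each
  $x\in\prod_{\mu<\nu}D_\mu$.
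\end{itemize}
A family $x$ on a downward closed part of $\Pi$ is \emph{legal} if each $x_\nu$
belongs to the offer determined by the values below $\nu$. For legal $x$, we
require that $U_\nu(x)\in Q_F^\bot$ if $\nu$ is a formula $F$, and that
$U_\nu(x)\neq\emptyset$ if $\nu$ is a spectator. A \emph{run} is a legal family
on $\Pi$ in which linked leaves have equal values.
\end{definition}

\begin{proposition}\label{prop:sound}
If the linking is provable, every test has a run.
\end{proposition}

\begin{proof}
By induction on the proof.

\stage{(1):} choose legal values for the finitely many spectators that are above
neither literal. The offers to the two literals are then determined. They belong
to dual quantifiers, so they meet. Take a common element, and choose legal
values for the other spectators.

\stage{(2):} the downward closure of $\Gamma$ in $\Pi$ contains no formula of
$\Delta$, so it is a test for $\Gamma$. Once a run of it is fixed, the rest of
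$\Pi$ is a test for $\Delta$.

\stage{(3):} a test for the conclusion is a test for the premise.

\stage{(4):} replace $A\Par B$ by a spectator followed by $A,B$. Where the old
offer was $W$, offer the spectator all pairs $(U,V)\in Q_A^\bot\times Q_B^\bot$
with $U\times V\subseteq W$. Then offer $U$ to $A$ and $V$ to $B$.

\stage{(5):} replace $A\seq B$ by $A;B$. Where the old offer was $W$, offer
$\{d\mid W_d\in Q_B^\bot\}$ to $A$, and then $W_d$ to $B$.

In cases \sit4 and \sit5, later elements read the values of $A$ and $B$ as the
value of the old formula. We get a test for the premise, and its runs give runs
of $\Pi$.

\stage{(6):} say $T=A\tensor B$. Let $K$ be the convex hull of $\Gamma[T]$ in
$\Pi$; it contains no other formula. Let $L$ and $H$ be the sets of elements
outside $K$ that are below, respectively above, some element of $K$. Both $L$
and $L\cup K$ are downward closed.

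Fix a legal $x$ on $L$. An \emph{inner run} is a legal extension of $x$ to $K$
that respects the links of the first premise. Let $U(x)\subseteq|B|$ be the set
of values that $B$ takes in inner runs. We claim that $U(x)$ meets every
$V\in Q_B$. In $K$, replace $T$ by $A$ followed by a spectator. Where the old
offer was $W$, offer $\{d\mid W_d\cap V\neq\emptyset\}$ to $A$, and then
$W_d\cap V$ to the spectator. The first set is in $Q_A^\bot$, because $W$ meets
$U\times V$ for all $U\in Q_A$. So this is a test for $\Gamma[A]$, and a run of
it proves the claim.

Now replace $K$ in $\Pi$ by $B$ followed by a spectator, both above $L$ and
below $H$. Offer $U(x)$ to $B$. Offer the spectator the inner runs with the
chosen value of $B$, and let $H$ read the values of $K$ from it. This is a test
for $\Delta[B]$, and a run of it gives a run of $\Pi$.
\qed
\end{proof}

Let $\lambda$ be a provable linking of $F$ and let $s\in\widehat\lambda^*$. Give
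each link the quantifier of its variable at the state it has in $s$. Every
$U\in Q_F^\bot$ is a test with one element, so it meets $\widehat\lambda^*$.
Hence $\widehat\lambda^*\in Q_F$, and $\widehat\lambda^*$ is a seed. This shows
that \sit{i} implies \sit{ii} and \sit{iii} in Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schedules}

Fix a sequent with a linking. A \emph{tensor} is an occurrence of a subformula
$A\tensor B$, and its \emph{sides} are the occurrences $A$ and $B$. A leaf
\emph{precedes} a subformula occurrence if they lie in the left and right
arguments of the same $\seq$, or in formulas $F<G$ of the sequent.

The \emph{link order} $<$ is the transitive closure of the relation ``a leaf of
$\ell$ precedes a leaf of $\ell'$''. We write $\dn\ell$ for the set of sides
that contain a leaf of some link $\ell'\leq\ell$. For a leaf $\alpha$ of $\ell$,
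we put $\dn\alpha=\dn\ell$.

A schedule executes a tensor in three stages. One side is run in a box. The
other side is then run as if the box had not been. Finally the results of the
box are released.

\begin{definition}
Choose for each tensor $T$ a \emph{boxed} side $\bx T$ and a \emph{free} side
$\fr T$. Consider a word in which each $T$ contributes the letters $\lb T$,
$\mb T$, $\rb T$, once each and in this order. Suppose that the factors $I_T$
going from $\lb T$ to $\mb T$ are pairwise disjoint or nested.

A \emph{moment} is a gap between letters, or an end of the word. A moment or a
letter is \emph{inside} $T$ if it is strictly between $\lb T$ and $\mb T$.
\emph{Seeing} is the least preorder on moments such that:
\begin{itemize}
\item the moment after $\lb T$ or $\rb T$ sees the moment before that letter;
\item the moment after $\mb T$ sees the moment before $\lb T$;
\item the moment after $\rb T$ sees the moment before $\mb T$.
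\end{itemize}
The side $\bx T$ \emph{starts} after $\lb T$ and \emph{ends} before $\mb T$. The
side $\fr T$ starts after $\mb T$ and ends before $\rb T$. The word is a
\emph{schedule} if the end of each $\fr T$ sees its start.
\end{definition}

Let $W(m)$ be the set of sides whose start is seen by $m$. Let $p_T$, $v_T$,
$u_T$ be the values of $W$ before $\lb T$, $\mb T$, $\rb T$; we call them the
\emph{records} of $T$. The values of $W$ after these three letters are
\begin{equation}\label{eq:machine}
p_T\cup\{\bx T\},\qquad p_T\cup\{\fr T\},\qquad u_T\cup v_T ,
\end{equation}
so $W$ can be computed from left to right. Write $w(Z)$ for the value of $W$ at
the end of the side $Z$.

\begin{definition}
A schedule is \emph{correct} if:
\begin{itemize}
\sitem{a} the link order is irreflexive;
\sitem{b} $p_T$ contains every side of which $T$ is a subformula, and includes
  $\dn\alpha$ for every leaf $\alpha$ preceding $T$;
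\sitem{c} $w(Z)$ includes $\dn\alpha$ for every leaf $\alpha$ of $Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:see}
If a moment $m$ is not inside $T$ and sees a moment inside $T$, then it sees the
moment after $\rb T$.

Consequently, for any moment $m$, if $W(m)$ contains a side of $T$ then it
includes $p_T$, and if it contains both sides then it includes $u_T\cup v_T$.
\end{lemma}

\begin{proof}
By induction on $m$. Take a chain of generating pairs from $m$ to a moment
inside $T$, and let $n$ be the moment that follows $m$ in the chain. If $n$ is
not inside $T$, apply the induction hypothesis to $n$.

Otherwise, by the nesting condition, $m$ is after $\rb{T'}$ and $n$ is before
$\mb{T'}$, with $T'=T$ or $I_{T'}$ inside $T$. If $T'=T$ we are done. In the
other case, the moment before $\rb{T'}$ is not inside $T$, and it sees the start
of $\fr{T'}$, which is inside $T$. Apply the induction hypothesis to it.

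For the consequence, both starts see the moment before $\lb T$, and a moment
that sees the start of $\fr T$ is not inside $T$.
\qed
\end{proof}

\begin{proposition}\label{prop:seq}
A linking that has a correct schedule is provable.
\end{proposition}

\begin{proof}
By induction on the number of tensors. Applying \sit4 and \sit5 backwards
changes neither tensors nor precedence. We may thus assume that each formula of
the sequent is a literal or a tensor. If there is no tensor, list the links in
an order extending $<$, and use \sit1, \sit2 and \sit3.

\stage{Choosing a tensor.}
Write $T\sqsubset T'$ if some side $Z$ of $T'$ belongs to $p_T$ and has both
sides of $T$ in $w(Z)$. By Lemma~\ref{lem:see}, this is a strict partial order.
Among the maximal tensors, let $T$ be the one whose letter $\mb T$ is leftmost.
By nesting, no other maximal tensor has a letter inside $T$. Moreover:
\begin{itemize}
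\item[$(\star)$] if $Z\in p_T$ is a side of a tensor $T'$ with no letter inside
  $T$, then the end of $Z$ sees no moment inside $T$.
\end{itemize}
Indeed $T'\neq T$, so the end of $Z$ is not inside $T$. If it saw a moment
inside $T$, Lemma~\ref{lem:see} would give $T\sqsubset T'$.

\stage{A tensor with one letter inside $T$ has all three there.}
Let $R$ be a counterexample. It is not maximal, so $R\sqsubset T'$ with $T'$
maximal, through some side $Z\in p_R$. By Lemma~\ref{lem:see}, the end of $Z$
sees the moment after $\rb R$.

Suppose first that some counterexample has $\rb R$ inside $T$, and take the
leftmost such letter. Then $I_R$ lies before $I_T$. Up to $\rb R$, the moments
inside $T$ see no outside moments other than those seen by the moment before
$\lb T$. Since $\fr R\in u_R$, we get $\fr R\in p_T$, and so $Z\in p_R\subseteq
p_T$. This contradicts $(\star)$.

Hence no counterexample is of this kind. It follows that a side seen from
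inside $T$ is in $p_T$ or starts inside $T$. Any remaining counterexample has
$I_R$ inside $T$ and $\rb R$ after $I_T$. Then the end of $Z$ is after $I_T$ and
sees a moment inside $T$. By $(\star)$, $Z\notin p_T$, so $Z$ starts inside $T$.
As $T'$ is maximal, this forces $Z=\bx T$. But $\bx T$ ends inside $T$, a
contradiction.

\stage{Splitting the sequent.}
Let $S$ be the set of sides that start inside $T$. It consists of $\bx T$ and
both sides of each tensor whose letters are inside $T$. Every moment inside $T$,
except the last, is seen by a later one inside $T$. So the end of $\bx T$ sees
them all, and $v_T$ is the disjoint union of $p_T$ and $S$.
Lemma~\ref{lem:see} gives $u_T\cap S=\emptyset$. It also gives, for any record
$W$ of a tensor other than $T$ with no letter inside $T$,
\begin{equation}\label{eq:closed}
\fr T\in W\ \Rightarrow\ p_T\subseteq W,\qquad
W\cap S\neq\emptyset\ \Rightarrow\ u_T\cup v_T\subseteq W.
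\end{equation}

Call a link $\ell$ \emph{inner} if $\dn\ell\subseteq v_T$ and $\dn\ell$ meets
$S$. A link with a leaf in a side $Z$ is inner iff $Z\in S$. Indeed, if $Z\in
S$, then $Z\in\dn\ell\subseteq w(Z)\subseteq v_T$ by \sit{c}. Conversely, if
$\ell$ is inner then $Z\in v_T$ and $w(Z)$ meets $S$, so $(\star)$ excludes
$Z\in p_T$.

In particular $T$ is itself a formula of the sequent: a side containing $T$
would be in $p_T$ by \sit{b}, and would contain the leaves of $\bx T$. Each of
the other formulas has only inner links, or none. Let $M=\Gamma[T]$ consist of
$T$ and the formulas with inner links, with the induced order. The letters
inside $T$ form a correct schedule for $\Gamma[\bx T]$, whose records are the
old ones restricted to the sides of its tensors.

\stage{The second premise.}
Let $L$ and $H$ be the sets of formulas outside $M$ that are below, respectively
above, some member of $M$. Form $\Delta[\fr T]$ from the formulas outside $M$
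and from $\fr T$, adding the relations $L<\fr T<H$ and $L<H$.

Call a link that is not inner \emph{low} if $\dn\ell\subseteq p_T$, \emph{high}
if $\dn\ell$ meets $S$, and \emph{middle} otherwise. Old precedences never go
down this scale. The links of $H$ are high. Those of $\fr T$ are middle, by
\sit{c}. Those of $L$ are low, either by \sit{b} or because they lie below an
inner link without being inner. New precedences therefore go strictly up. So the
new link order is irreflexive, and $\Delta[\fr T]$ is partially ordered.

Delete $I_T$ and $\rb T$ from the word. By \eqref{eq:machine}, we get a schedule
whose records are the old ones without $\fr T$ and $S$. To check that it is
correct, let $c(\ell)$ be the old $\dn\ell$, enlarged by $p_T$ if it contains
$\fr T$, and by $u_T\cup v_T$ if it meets $S$. The map $c$ increases along old
and new precedences, so the new $\dn\ell$ is included in $c(\ell)$. By
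\eqref{eq:closed}, an old record of a remaining tensor that includes the old
$\dn\ell$ includes $c(\ell)$. This gives \sit{c} and the old instances of
\sit{b}.

In a new instance of \sit{b}, a leaf of $\ell$ precedes a tensor $T'$ that
occurs in $\fr T$ or in $H$. In the first case, $\ell$ is low and $\fr T\in
p_{T'}$, so $c(\ell)\subseteq p_T\subseteq p_{T'}$. In the second case, a leaf of
an inner link preceded $T'$, so $p_{T'}$ meets $S$ and $c(\ell)\subseteq
u_T\subseteq p_{T'}$.

\smallbreak
Both premises are provable by induction. Rule \sit6 gives $\Delta[\Gamma[T]]$,
whose order includes that of our sequent, and we conclude with \sit3.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Generic Structure}
\label{sec:generic}

To play against $A\tensor B$, the opponent needs a relation that meets every
product of a strategy for $A$ and a strategy for $B$. We now build, once and for
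all formulas, a relation with this property whose tuples only arise by joining
two independent computations. This section takes place in $\mathsf{ZFC}$.

\begin{definition}
A \emph{configuration} is a finite set of \emph{points} together with a finite
set of \emph{facts}. Each point has a \emph{sort}, which is an integer, and a
\emph{scope}, which is a set of points. A fact is a tuple $(i,a,x,c,y)$, where
$a,c$ are points and $i,x,y$ are sets of points.

Two configurations \emph{meet in} $p$ if their common points are those of $p$
and both induce the configuration $p$ on them.
\end{definition}

\begin{definition}
Let $\sqsubseteq$ be the least reflexive and transitive relation on
configurations that contains the following \emph{steps}.
\begin{itemize}
\item \emph{Open:} $w\sqsubseteq w+a$, where $w+a$ has one new point $a$, of any
  sort and with any scope included in $w$, and no new fact.
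\item \emph{Join:} let $u$ and $v$ meet in $p$. Suppose that $p+a\sqsubseteq u$
  and $p+c\sqsubseteq v$, where $a$ and $c$ both have scope $p$. Let $i\subseteq
  p$, $x\subseteq u$ and $y\subseteq v$. If $w$ is $u\cup v$ with the extra fact
  $(i,a,x,c,y)$, then $u\sqsubseteq w$ and $v\sqsubseteq w$.
\end{itemize}
\end{definition}
Every fact added by a step mentions a new point. So $w\sqsubseteq w'$ implies
that $w$ is the configuration induced by $w'$ on its points.

\begin{lemma}\label{lem:amalg}
If $q\sqsubseteq w$ and $q\sqsubseteq w'$, and $w,w'$ meet in $q$, then
$w\sqsubseteq w\cup w'$ and $w'\sqsubseteq w\cup w'$.
\end{lemma}

\begin{proof}
Suppose that $u\sqsubseteq t$ is a step, that $u\sqsubseteq u'$, and that $u'$
and $t$ meet in $u$. Then $u'\sqsubseteq u'\cup t$ is a step. This is clear for
an opening, and for a join it follows from $p+a\sqsubseteq u\sqsubseteq u'$.

Now take sequences of steps $(q_j)$ from $q$ to $w$ and $(q'_k)$ from $q$ to
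$w'$. By induction on $j+k$, the remark shows that $q_j\cup q'_k\sqsubseteq
q_{j+1}\cup q'_k$ and $q_j\cup q'_k\sqsubseteq q_j\cup q'_{k+1}$ are steps.
\qed
\end{proof}

There are countably many extensions of a configuration up to isomorphism. Using
Lemma~\ref{lem:amalg} to treat them in turn, we get a chain
$\emptyset=M_0\sqsubseteq M_1\sqsubseteq\cdots$ with the following property. Let
$\MM$ be its union, and call $p$ \emph{strong} if $p\sqsubseteq M_n$ for some
$n$. Then:
\begin{itemize}
\item[$(E)$] if $p$ is strong and $p\sqsubseteq w$, some embedding of $w$ in
  $\MM$ fixes $p$ and has a strong image.
\end{itemize}
A back and forth argument with $(E)$ shows that every isomorphism between strong
configurations extends to an automorphism of $\MM$.

Take the set $\At$ of points of $\MM$ as a set of atoms. A set is \emph{finitely
supported} if it is invariant under all the automorphisms of $\MM$ that fix some
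finite set of points. Let $\N$ be the class of hereditarily finitely supported
sets. This is a permutation model, so it satisfies $\ZF$ with atoms
\cite[Chapter~4]{Jech}. It contains $\MM$. Working in $\N$ just means that all
state spaces, predicates and predicate transformers are finitely supported.

\begin{lemma}\label{lem:block}
Let $U,V\in\N$ be sets of pairs made of a point and a finite set of points. Let
$i$ be a finite set of points, and let $\sigma,\tau$ be sorts. Suppose that
every point of sort $\sigma$ is the first component of a pair in $U$, and
likewise for $\tau$ and $V$. Then $\MM$ has a fact $(i,a,x,c,y)$ such that $a$
has sort $\sigma$, $c$ has sort $\tau$, $(a,x)\in U$ and $(c,y)\in V$.
\end{lemma}

\begin{proof}
Let $p$ be some $M_n$ that includes $i$ and supports $U$ and $V$. By $(E)$,
there is a point $a$ of sort $\sigma$ and scope $p$ with $p+a$ strong. Pick $x$
with $(a,x)\in U$, and a strong $u$ with $p+a\sqsubseteq u$ and $x\subseteq u$.
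Pick $c$, $y$ and $v$ in the same way for $V$.

Take a copy $v'$ of $v$ over $p$ that meets $u$ in $p$, and let $c',y'$ be the
copies of $c,y$. Join $u$ and $v'$ with the fact $(i,a,x,c',y')$. By $(E)$, we
may assume that the result is a strong part of $\MM$. Then $v'$ is strong, so the
isomorphism from $v$ to $v'$ extends to an automorphism. This automorphism fixes
$p$, so it preserves $V$, and $(c',y')\in V$.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seeds Are Proofs}
\label{sec:complete}

Let $\HH$ be the closure of $\At$ under the formation of finite sets. It
contains the integers and is closed under tuples. For $h\in\HH$, let $\|h\|$ be
the finite set of points occurring in $h$.

Fix a formula $F$ and a pattern $\pi$ on it. Number the subformula occurrences
of $F$, so that they can be used as sorts and as elements of $\HH$. Number the
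classes of $\pi$ too, and let $e(\alpha)$ be the class of the leaf $\alpha$.

Interpret every variable, in $\N$, by the following interface. Its state space
is $D=\mathbb N\times\HH\times\HH$. The quantifier $R_e$ at a state $(e,k,k')$
consists of the sets that include some \emph{row} $\{e\}\times\{h\}\times\HH$.
Every \emph{column} $\{e\}\times\HH\times\{h\}$ then belongs to $R_e^\bot$.

The state $s_\alpha=(e(\alpha),\emptyset,\emptyset)$ has pattern $\pi$. Let $Q_H$
be the quantifier of the subformula $H$ at this state. We define the strategy
$O_H(h)\subseteq|H|$ of an opponent who remembers a history $h\in\HH$:
\begin{align*}
O_\alpha(h)&=\{e(\alpha)\}\times\HH\times\{(\alpha,h)\}
  \quad\text{for a positive leaf }\alpha,\\
O_\alpha(h)&=\{e(\alpha)\}\times\{(\alpha,h)\}\times\HH
  \quad\text{for a negative leaf }\alpha,\\
O_{A\Par B}(h)&=O_A(h)\times O_B(h),\\
O_{A\seq B}(h)&=\big\{(x,y)\mid x\in O_A(h),\ y\in O_B((h,x))\big\}.
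\end{align*}
Finally, $(x,y)\in O_{A\tensor B}(h)$ if there are points $a$ of sort $A$ and
$c$ of sort $B$ such that
\[
x\in O_A((h,a)),\qquad y\in O_B((h,c)),\qquad
(\|h\|,a,\|x\|,c,\|y\|)\text{ is a fact of }\MM.
\]
The maps $O_H$ commute with automorphisms, so they belong to $\N$.

\begin{lemma}\label{lem:opp}
In $\N$, we have $O_H(h)\in Q_H^\bot$ for all $H$ and $h$.
\end{lemma}

\begin{proof}
By induction on $H$. Leaves, $\Par$ and $\seq$ follow from the definitions. For
$A\tensor B$, let $U\in Q_A$ and $V\in Q_B$. By induction, $U$ meets
$O_A((h,a))$ for every point $a$, and similarly for $V$. Apply
Lemma~\ref{lem:block} to
\[
\{(a,\|x\|)\mid x\in U\cap O_A((h,a))\}\quad\text{and}\quad
\{(c,\|y\|)\mid y\in V\cap O_B((h,c))\}.
\]
It gives an element of $O_{A\tensor B}(h)$ in $U\times V$.
\qed
\end{proof}

\begin{lemma}\label{lem:extract}
If $O_F(\emptyset)$ meets $\widehat\lambda^*$, then the linking $\lambda$ has a
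correct schedule.
\end{lemma}

\begin{proof}
Let $x$ be a common element. Write $x_H$ for its restriction to $H$, and
$x_\ell$ for its value on the link $\ell$. Unfolding $x\in O_F(\emptyset)$ gives
a history $h_H$ for each subformula occurrence, a point for each side, and for
each tensor $T=A\tensor B$ a fact
\[
f_T=(\|h_T\|,\ a,\ \|x_A\|,\ c,\ \|x_B\|).
\]
Distinct sides get points of distinct sorts, so we identify a side with its
point.

\stage{What the histories remember.}
A side $Z$ occurs in $h_Z$. The history $h_H$ occurs in, or equals, the
histories of the subformulas of $H$, and $h_\alpha$ occurs in $x_\alpha$. If
$\alpha$ precedes $H$, then $x_\alpha$ occurs in $h_H$.

So the rank of $x_\ell$ increases strictly along the link order, which gives
\sit{a}, and $\dn\ell\subseteq\|x_\ell\|$. Also, $\|h_T\|$ contains all the
sides that \sit{b} asks for, and $\|x_Z\|$ all those that \sit{c} asks for. It
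is thus enough to find a schedule in which $p_T$ contains the sides in
$\|h_T\|$, and $w(Z)$ contains the sides in $\|x_Z\|$.

\stage{How the facts were built.}
A join step extends one of its two configurations, the \emph{kept} part, by the
other, the \emph{added} part. From now on, $c$ denotes the distinguished point
of the added part. A \emph{construction} of $q\sqsubseteq w$ is a sequence of
steps from $q$ to $w$ together with, for each join, a construction of its added
part from $p+c$. Constructions exist, by induction on the definition of
$\sqsubseteq$.

Fix a construction $d$ of $\emptyset\sqsubseteq M_n$, where $M_n$ contains all
the facts $f_T$, and read it depth first. An opening introduces its point. A
join introduces $c$, goes through the construction of the added part, and then
introduces its fact. Each point and each fact of $M_n$ is introduced exactly
once. The configuration from which a step starts contains only points
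introduced earlier, and it includes the scope of the point that the step
introduces.

Consider the join that introduces $f_T$. Let $\bx T$ be the side in its added
part, let $\fr T$ be the side in its kept part, and let $d_T$ be the construction
of the added part. The two sides have the same scope, which includes $\|h_T\|$.
The added part includes $\|x_{\bx T}\|$, and the kept part includes
$\|x_{\fr T}\|$.

\stage{The word.}
Turn each construction into a list of commands, step by step:
\begin{itemize}
\item an opening gives ``start $T$'' if its point is $\fr T$, and nothing
  otherwise;
\item the join that introduces $f_T$ gives ``finish $T$'';
\item any other join gives ``start $T$'' if its point $c$ is $\fr T$, followed
  in all cases by the list for its added part.
\end{itemize}
Each command occurs exactly once among the lists for $d$ and the $d_T$. Starting
with the list for $d$, replace ``finish $T$'' by $\rb T$. Replace ``start $T$''
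by $\lb T$, then the word obtained recursively from $d_T$, then $\mb T$.

If ``start $T$'' is in the list for $d_{T'}$, then $\fr T$ was introduced after
$\fr{T'}$. So the recursion terminates and reaches every $d_T$ exactly once.
Each letter occurs once, and the factors $I_T$ are disjoint or nested.

Compute $W$ along the word with \eqref{eq:machine}. A complete command never
decreases $W$. We show, from left to right, that $W$ contains all the sides in
the current configuration of the construction being read.

At ``start $T$'', the current configuration includes the scope $p$ of $\fr T$.
So $p_T$ contains the sides in $p$, and hence those in $\|h_T\|$. The
construction $d_T$ begins with $p+\bx T$, so the invariant holds after $\lb T$.
At the end of $d_T$, it says that $v_T$ contains the sides in the added part,
and hence those in $\|x_{\bx T}\|$. After $\mb T$, we have $W=p_T\cup\{\fr T\}$,
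as required.

At ``finish $T$'', the current configuration is the kept part, so $\fr T\in W$.
Thus $\mb T$ has already been read, and the end of $\fr T$ sees its start. The
set $u_T$ contains the sides in $\|x_{\fr T}\|$. The next value $u_T\cup v_T$
contains the sides in both parts.

For any other join, $W$ contains the sides in $p+c$ when the list for the added
part begins. When that list ends, $W$ contains the sides in both parts. So the
word is a correct schedule.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We have seen that \sit{i} implies \sit{ii} and \sit{iii}.

\stage{(iii) implies (i).}
Let $r$ be a uniform seed in $\N$. Two simple valuations on $\mathbb N$ come
first. For $\pi\in r$, let $t$ be a state with pattern $\pi$ that gives
different integers to different classes.

\emph{Any pattern $\pi'$ containing $\pi$ is in $r$.} Choose $g:\mathbb
N\to\mathbb N$ such that $g\circ t$ has pattern $\pi'$. At each state $n$, put
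the principal ultrafilter on $g(n)$. All connectives preserve principal
ultrafilters, and the quantifier of $F$ at $t$ is the principal ultrafilter on
$g\circ t$. Since it contains $r^*$, we get $\pi'\in r$.

\emph{No class of $\pi$ is a singleton $\{\alpha\}$.} Otherwise, choose the
quantifier at $t_\alpha$ so that the leaf $\alpha$ receives the empty
quantifier, and put principal ultrafilters at all other states. By induction,
every subformula containing $\alpha$ has the empty quantifier at $t$. This is
impossible, since the quantifier of $F$ contains $r^*$.

Now use the valuation of this section for $\pi\in r$. Since $s\in r^*$, we have
$r^*\in Q_F$. By Lemma~\ref{lem:opp}, there is some $x\in r^*\cap
O_F(\emptyset)$. Let $\lambda\in r$ be its pattern. Distinct positive leaves
have different third coordinates in $x$, and distinct negative leaves have
different second coordinates. As $\lambda$ has no singleton class, it is a
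linking. The first coordinates show that $\lambda\subseteq\pi$.

By Lemma~\ref{lem:extract} and Proposition~\ref{prop:seq}, $\lambda$ is
provable. Finally, $\pi\in\widehat\lambda\subseteq r$ by the first claim.

\stage{(ii) implies (iii).}
We use the Jech--Sochor theorem \cite[Theorem~6.1]{Jech}. It says that for every
ordinal $\theta$ there is a model of $\ZF$, and a set $\At'$ in it, such that
$\mathcal P^\theta(\At')$ in that model is $\in$-isomorphic to
$\mathcal P^\theta(\At)$ in $\N$. Suppose that some valuation in $\N$ refutes
\sit{iii}. For $\theta$ large enough, $\mathcal P^\theta(\At)$ contains the
interfaces of all subformulas and all subsets of their state spaces. The
refutation therefore transfers to a model of $\ZF$.

\smallbreak
The last sentence of the theorem holds because a linking contains no other
linking.
\qed
\end{proof}

\begin{corollary}\label{cor:crit}
A linking of a formula is provable iff it has a correct schedule.
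\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:seq}. For the other, run the above
argument with $r=\widehat\lambda$ and $\pi=\lambda$.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cut, $\BV$ and Pomset Logic}

\begin{corollary}
If $A\lin B$ and $B\lin C$ are provable, so is $A\lin C$, with the linking
obtained by following the links through $B$.
\end{corollary}

\begin{proof}
We check in $\ZF$ that this linking gives a seed. We may assume that all
variables have non-empty state spaces: for a variable of $A$ or $C$ there is
otherwise nothing to prove, and the other variables can be reinterpreted. The
relation of the new linking is then the composite of two linear arrows.
\qed
\end{proof}

\begin{corollary}
Every unit-free theorem of $\BV$ is provable.
\end{corollary}

\begin{proof}
We check in $\ZF$ that a derivation of $\BV$ gives a seed, which is the relation
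of its linking. The three connectives are associative, $\tensor$ and $\Par$ are
commutative, and the one-state interface $(\{*\},\Id)$ is a common unit. The
axiom, the switch rule and the functoriality of $\tensor$ and $\Par$ come from
\cite{Hyv}.

The functoriality of $\seq$ follows by applying the two simulations one after
the other. The remaining rule of $\BV$ is dual to the inclusion
\[
(Q\seq R)\tensor(Q'\seq R')\subseteq(Q\tensor Q')\seq(R\tensor R').
\]
This holds, up to the order of the coordinates, because the sections of a
product are products of sections.
\qed
\end{proof}

Retor\'e's criterion for pomset logic can be read as follows: however each
$A\tensor B$ is replaced by $A\seq B$ or $B\seq A$, the link order is
irreflexive. The next result holds with or without choice.

\begin{proposition}
If $\widehat\lambda$ is a uniform seed, then $\lambda$ is correct in pomset
logic. The converse fails, already for interfaces with eight states.
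\end{proposition}

\begin{proof}
Since $Q\tensor R\subseteq Q\seq R$, the replacements preserve seeds. For a
formula without tensors, the opponent of Section~\ref{sec:complete} uses no
points. It can thus be defined over the pure hereditarily finite sets, and the
rank argument of Lemma~\ref{lem:extract} shows that the link order is
irreflexive.

The following formula has a unique linking, which is correct in pomset logic
\cite{NS}:
\begin{multline*}
\big((a\seq b)\tensor(c\seq d)\big)\Par\big((e\seq f)\tensor(g\seq h)\big)\\
\Par(a^\bot\seq h^\bot)\Par(e^\bot\seq b^\bot)
\Par(g^\bot\seq d^\bot)\Par(c^\bot\seq f^\bot).
\end{multline*}
Let $D$ have eight elements. At every state, give $a,c,e,g$ the quantifier
$\forall=\{D\}$, and give $b,d,f,h$ its dual $\exists$. The members of
$\forall\seq\exists$ are the sets that include the graph of a function.

Choose $S\subseteq D^4$ uniformly at random, and put
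$S'=\{(e,f,g,h)\mid(h,e,f,g)\notin S\}$. There are $2^{48}$ products of two
graphs, each with $64$ elements. The probability that $S$ or $S'$ misses one of
them is at most $2\cdot2^{48}\cdot2^{-64}<1$. So, for some $S$, the sets $S$ and
$S'$ belong to the duals of the first two components.

The graphs $h=a$, $b=e$, $d=g$ and $f=c$ belong to the duals of the other four.
These six conditions are incompatible, so the product of the six sets misses
$\widehat\lambda^*$.
\qed
\end{proof}

\begin{corollary}
Deciding whether a formula has a non-empty uniform seed, provably in $\ZF$, is
NP-complete.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, this is provability in our calculus. A linking with a
correct schedule is a certificate that can be checked in polynomial time
(Corollary~\ref{cor:crit}). On formulas without $\seq$, both $\BV$ and pomset
logic coincide with multiplicative linear logic with mix, which is NP-hard; see
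\cite{NS}. Our logic lies between them.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}

For specifications combined by duality, product and sequential composition of
separate components, the converse of Hyvernat's soundness theorem holds: every
uniform refinement that $\ZF$ can justify is a union of cut-free proofs. Read in
terms of generalized quantifiers, the same theorem axiomatizes the choice-free
implications between prefixes built by duality, branching and iteration.

\medbreak
The main question left open is the role of choice. Lemma~\ref{lem:block} moves
one computation away from another by an automorphism, and this needs finite
supports. We do not know whether every unprovable linking can be refuted in
$\mathsf{ZFC}$, or by finite interfaces as in the example above. A negative
answer would give a purely multiplicative law of specifications that depends on
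choice or on finiteness.

\medbreak
We have not examined whether the inclusion of $\BV$ is strict, and we have not
treated the additives, the exponentials, or angelic and demonic choice. The
structure $\MM$ does not depend on the formula under study, so it is available
as a source of counter-models for these extensions.

\end{document}
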